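\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\LR}{\textup{\textsc{LR-LocalMinMax}}}
\newcommand{\GDA}{\textup{\textsc{GDAFixedPoint}}}
\newcommand{\Brouwer}{\textup{\textsc{Brouwer}}}
\newenvironment{nproblem}[1]{\begin{quote}\underline{#1.}\\}{\end{quote}}

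\title{A Short Proof of the Hardness of\\ Constrained Min-Max Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daskalakis, Skoulakis and Zampetakis proved that finding an approximate local min-max equilibrium of a smooth function over a polytope is $\PPAD$-complete, and that it takes exponentially many queries in the oracle model. We give short proofs of both statements at full strength.

The correctness of the reduction is a chain of two inequalities. The minimizer could copy the maximizer, so the value at an equilibrium is almost zero or less. The maximizer could step along a given vector field, so that field is almost at rest. This argument uses no derivatives and has no cases, and it serves both the white-box and the black-box model. For the latter we smooth a Brouwer map in half a page, using shifted grids. An appendix, on which nothing else depends, gives a one-page proof of hardness under product constraints, which also applies in constant dimension.
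\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{constrained min-max problem} consists of an objective $f:[0,1]^{d_1}\times[0,1]^{d_2}\to[-B,B]$ and a polytope $P\subseteq[0,1]^d$, where $d=d_1+d_2$:
\[
  \min_x\max_y\ f(x,y)\qquad\text{s.t.}\quad (x,y)\in P .
\]
Such problems arise in zero-sum games and in the adversarial training of neural networks. If $f$ is convex-concave, first-order methods solve them. In general a global equilibrium need not exist, and Daskalakis, Skoulakis and Zampetakis \cite{DSZ21} studied the following local notion.

\begin{definition}[Local Min-Max Equilibrium]\label{def:eq}
A point $(x,y)\in P$ is an \emph{$(\eps,\delta)$-local min-max equilibrium} of $f$ if
\begin{align*}
 f(x,y)&<f(x',y)+\eps &&\text{whenever } (x',y)\in P \text{ and } \norm{x'-x}\le\delta,\\
 f(x,y')&<f(x,y)+\eps &&\text{whenever } (x,y')\in P \text{ and } \norm{y'-y}\le\delta .
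\end{align*}
\end{definition}

Let $f$ be $G$-Lipschitz and $L$-smooth. For $\delta<\eps/G$ every feasible point is an equilibrium, and for large $\delta$ there may be none. The main theorem of \cite{DSZ21} concerns the \emph{local regime} $\delta<\sqrt{2\eps/L}$, where an equilibrium always exists. It has a white-box half and a black-box half.

\begin{inftheorem}[see Theorems~\ref{thm:member} and~\ref{thm:hard}]
In the local regime, finding an $(\eps,\delta)$-local min-max equilibrium is $\PPAD$-complete, already for $G=L=B=1$ and $1/\eps,1/\delta=\poly(d)$. So is finding an approximate fixed point of projected gradient descent-ascent.
\end{inftheorem}

\begin{inftheorem}[see Theorem~\ref{thm:query}]
With the same parameters, both problems need $2^{\Omega(d)}$ queries to $f$ and $\nabla f$.
\end{inftheorem}

The purpose of this paper is to prove these statements as simply as possible. Like the original proof, ours starts from known results on Brouwer fixed points and Nash equilibria. It uses no result about min-max optimization.

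\subsection{Brief Overview of the Techniques}

Let $F$ be a vector field on $[0,1]^n$. We look for a point $x$ at which $\ip{F(x)}{q-x}$ is small or negative for every $q\in[0,1]^n$. Nash equilibria and Brouwer fixed points can be described in this way. Following \cite{DSZ21,BCCF24}, consider
\[
  H(x,y)=\ip{F(x)}{y-x}\qquad\text{subject to}\qquad\norm{x-y}_\infty\le\Delta .
\]
Choose $\delta=2\Delta\sqrt n$, so that \emph{every} feasible deviation is local. The maximizer may then move to $y'=x+\Delta(q-x)$, and the minimizer may move to $y$. At an equilibrium,
\begin{equation}\label{eq:intro}
  \Delta\,\ip{F(x)}{q-x}\;=\;H(x,y')\;<\;H(x,y)+\eps\;<\;H(y,y)+2\eps\;=\;2\eps .
\end{equation}
The local regime lets us take $\eps$ proportional to $\Delta^2$. Dividing by $\Delta$ and taking $\Delta$ small finishes the reduction.

Smoothness plays no part in \eqref{eq:intro}. It is needed only to make the instance legal. For $\PPAD$-hardness it is free, since $F$ can be affine. For the query bound we must smooth a Lipschitz map. We replace the map by a constant on each cell of a grid and fade that constant to zero near the walls of the cell. This creates false solutions near the walls. We remove them by adding up $n+1$ shifted copies, since a point with $n$ coordinates cannot be near a wall in all of them.

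\subsection{Why the Argument Fails for Minimization}

Approximate local minima in the local regime can be found by projected gradient descent, so \eqref{eq:intro} has to use the opposition between the players. It does so in the directions of its two inequalities. One deviation bounds $H(x,y)$ from below and the other bounds it from above. If both players minimized, both would give upper bounds, and the two could not be chained.

\subsection{Further Related Work}

\paragraph{Earlier proofs of $\PPAD$-hardness.} The proof in \cite{DSZ21} passes through a variant of Sperner's lemma, a smooth interpolation on simplices, and fixed points of gradient descent-ascent. Two much simpler proofs are known. The closest to ours is by Bernasconi, Castiglioni, Celli and Farina \cite{BCCF24}. They reduce polymatrix games to affine variational inequalities and use the objective $H$ on the band above. They then pass to first-order conditions, show that both players' gradients are nearly aligned with $F$, and split each deviation into a part for each player. Anagnostides, Panageas, Sandholm and Yan \cite{APSY25} start from symmetric bimatrix games and study first-order equilibria of an antisymmetric quadratic, with a constraint that enforces symmetry. Both proofs start from explicitly given games, so neither yields the query bound.

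Our instance is that of \cite{BCCF24}, and its shape goes back to \cite{DSZ21}. What we contribute is the analysis \eqref{eq:intro}, which removes the first-order conditions, the alignment estimate and the splitting. Its ingredients are old. The function $H$ is the one used to derive variational inequalities from Ky Fan's inequality \cite{Fan72}. Copying the opponent is the standard proof that a symmetric zero-sum game has value zero, and \cite{APSY25} use such a deviation in their results on team games.

\paragraph{Earlier proofs of the query bound.} The only other proof we know is by Bernasconi, Castiglioni, Celli and Hollender \cite{BCCH26a}. They obtain a hard smooth Brouwer map through an oracle version of the Pure-Circuit problem \cite{DFHM22}, and their bound is $2^{d^{\Omega(1)}}$. Our smoothing is direct. It combines two known devices: bumps with disjoint supports, as in \cite{BCCH26a}, and shifted copies of which each coordinate can spoil only one, as in the averaging arguments of \cite{DGP09,CDT09}.

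\paragraph{Product constraints.} Bernasconi and Castiglioni \cite{BC26} proved $\PPAD$-hardness when $P$ is the whole cube, and the query bound of \cite{BCCH26a} also holds there. Quadratic objectives suffice for $\PPAD$-hardness \cite{BCCH26b,APSY26}. These reductions need growing dimension, while $\mathsf{CLS}$-hardness is known in dimension two \cite{KPSZ26}. Appendix~\ref{app:product} borrows from \cite{BC26} the idea of adding multiples of $\norm{x-y}^2$ to copies of $H$. It replaces their Boolean circuit and their many guessed multipliers by a periodic sweep of the multiplier. To our knowledge, the resulting $\PPAD$-hardness in constant dimension is new.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $\norm{\cdot}$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\Pi_C$ for Euclidean projection onto a closed convex set $C$. A function is \emph{$L$-smooth} if its gradient is $L$-Lipschitz. On a convex domain this gives $|f(z')-f(z)-\ip{\nabla f(z)}{z'-z}|\le\frac L2\norm{z'-z}^2$.

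\paragraph{Function Access.} The models are those of \cite{DSZ21}. In the \emph{white-box} model, a polynomial-time Turing machine evaluates $f$ and $\nabla f$ to any requested number of bits. In the \emph{black-box} model, an oracle returns their exact values. Bounds on the range, Lipschitzness and smoothness are promises.

\paragraph{Known Results.} The problem \Brouwer\ gives us rationals $\lambda>0$ and $\gamma\in(0,1]$, and access to a map $M:[0,1]^n\to[0,1]^n$ that is $\lambda$-Lipschitz in the $\ell_\infty$ norm. It asks for a point $x$ with $\norm{M(x)-x}_\infty\le\gamma$.

\begin{theorem}\label{thm:brouwer}
The following hold.
\begin{enumerate}
\item \textup{\cite{Pap94,EY10}} White-box \Brouwer\ is in $\PPAD$.
\item \textup{\cite{HPV89,Bab16}} There are constants $\lambda,\gamma$ for which black-box \Brouwer\ needs $2^{\Omega(n)}$ evaluations of $M$, even for randomized algorithms that succeed with probability $2/3$.
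\item \textup{\cite{CD09}} White-box \Brouwer\ is $\PPAD$-hard for $n=2$, with $\lambda,\gamma$ in binary and $M$ evaluated exactly at rational points.\footnote{This is the usual piecewise-linear form of the discrete result of \cite{CD09}. We use it only for the statements about constant dimension.}
\end{enumerate}
\end{theorem}

In a \emph{polymatrix game} the players are the vertices of a graph. Each edge carries a bimatrix game with payoffs in $[0,1]$, and a player receives the sum of the payoffs on its edges. The \emph{regret} of a player at a mixed profile is the most that it can gain by deviating.

\begin{theorem}[\cite{Rub18}]\label{thm:polymatrix}
There is a constant $\tau_0\in(0,1]$ for which the following is $\PPAD$-hard: given a polymatrix game of degree at most three with two actions per player, find a mixed profile at which every regret is at most $\tau_0$.
\end{theorem}

Inverse-polynomial accuracy in place of $\tau_0$ would suffice everywhere except in Remark~\ref{rem:constant}.

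\section{Computational Problems of Interest}\label{sec:problems}

An \emph{instance} consists of rationals $G,L,B>0$, access to a $G$-Lipschitz and $L$-smooth function $f:[0,1]^{d_1}\times[0,1]^{d_2}\to[-B,B]$, and a nonempty polytope $P\subseteq[0,1]^d$ given by rational inequalities. For $(x,y)\in P$ let $P(y)=\{x':(x',y)\in P\}$ and $P(x)=\{y':(x,y')\in P\}$. The \emph{projected gradient descent-ascent map} is
\[
  \Gamma(x,y)=\Big(\Pi_{P(y)}\big(x-\nabla_xf(x,y)\big),\ \Pi_{P(x)}\big(y+\nabla_yf(x,y)\big)\Big).
\]

\begin{nproblem}{\LR}
\textsc{Input:} An instance, and rationals $\eps,\delta>0$ with $\delta<\sqrt{2\eps/L}$.\\
\textsc{Output:} An $(\eps,\delta)$-local min-max equilibrium.
\end{nproblem}

\begin{nproblem}{\GDA}
\textsc{Input:} An instance, and a rational $\alpha>0$.\\
\textsc{Output:} A point $z\in P$ with $\norm{z-\Gamma(z)}<\alpha$.
\end{nproblem}

\section{Summary of Results}\label{sec:summary}

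The first three theorems make up the main result of \cite{DSZ21}. They contain its Theorems 4.3, 4.4 and 4.5, together with the corresponding statements for \GDA.

\begin{theorem}[Existence]\label{thm:member}
\LR\ and \GDA\ always have a solution, and both are in $\PPAD$.
\end{theorem}

\begin{theorem}[Hardness]\label{thm:hard}
\LR\ is $\PPAD$-hard for any $\delta\ge\sqrt{\eps/L}$ in the local regime, and \GDA\ is $\PPAD$-hard. This holds even if $f$ is quadratic, $G=L=B=1$, and $1/\eps,1/\delta,1/\alpha\le\poly(d)$.
\end{theorem}

\begin{theorem}[Black-Box Lower Bound]\label{thm:query}
Every algorithm, deterministic or randomized, for \LR\ or \GDA\ makes $2^{\Omega(d)}$ queries in the worst case. This holds for any $\delta\ge\sqrt{\eps/L}$ in the local regime, even if $P$ is known in advance, $G=L=B=1$, and $1/\eps,1/\delta,1/\alpha\le\poly(d)$.
\end{theorem}

The four-dimensional result \cite[Theorem 6.1]{DSZ21} needs no separate construction.

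\begin{theorem}[Four Dimensions]\label{thm:four}
With parameters in binary, both problems are $\PPAD$-hard for $d=4$ and $G=L=B=1$.
\end{theorem}

Section~\ref{sec:exist} proves Theorem~\ref{thm:member}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and its claim about \LR\ does not depend on Section~\ref{sec:exist}. Sections~\ref{sec:smooth} and~\ref{sec:query} prove the other two theorems.

\section{Existence of Approximate Local Min-Max Equilibria}\label{sec:exist}

The arguments in this section are standard and follow those of \cite{DSZ21}. Call $(x,y)\in P$ an \emph{$\eta$-first-order equilibrium} if
\[
  \ip{\nabla_xf(x,y)}{x'-x}\ge-\eta\ \ \text{for all }x'\in P(y),\qquad
  \ip{\nabla_yf(x,y)}{y'-y}\le\eta\ \ \text{for all }y'\in P(x).
\]
Recall that projections onto convex sets are nonexpansive, and that $p=\Pi_C(a-v)$ satisfies
\begin{equation}\label{eq:proj}
  \ip{v}{u-p}\ \ge\ \ip{a-p}{u-p}\qquad\text{for all }u\in C .
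\end{equation}

\begin{lemma}\label{lem:notions}
Let $z=(x,y)\in P$.
\begin{enumerate}
\item[(a)] If $z$ is an $\eta$-first-order equilibrium and $\eta<\eps-L\delta^2/2$, then $z$ is an $(\eps,\delta)$-local min-max equilibrium.
\item[(b)] If $z$ is an $\eta$-first-order equilibrium, then $\norm{z-\Gamma(z)}\le\sqrt{2\eta}$.
\item[(c)] If $\norm{z-\Gamma(z)}<\alpha$, then $z$ is a $(G+d)\alpha$-first-order equilibrium.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the minimizer, as the maximizer is symmetric. Let $v=\nabla_xf(z)$, $p=\Pi_{P(y)}(x-v)$ and $x'\in P(y)$.
(a) If $\norm{x'-x}\le\delta$, smoothness gives $f(x',y)\ge f(x,y)-\eta-L\delta^2/2>f(x,y)-\eps$.
(b) By \eqref{eq:proj} with $u=x$, we have $\norm{x-p}^2\le\ip{v}{x-p}\le\eta$.
(c) By \eqref{eq:proj} with $u=x'$, we have $\ip{v}{x'-x}=\ip{v}{x'-p}+\ip{v}{p-x}\ge-(\sqrt d+G)\norm{x-p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:member}]
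By Lemma~\ref{lem:notions} it suffices to find an $\eta$-first-order equilibrium, where $\eta=(\eps-L\delta^2/2)/2$ or $\eta=\alpha^2/4$. Let $V=(\nabla_xf,-\nabla_yf)$ and $\beta=\eta/(d(2L+3))$. The map $T(z)=\Pi_P(z-V(z))$ sends $[0,1]^d$ to itself and is $(L+1)$-Lipschitz. Rational points can be projected onto $P$ exactly in polynomial time \cite{KTK80}, so $T$ can be evaluated to any precision. One instance of \Brouwer\ therefore yields a point $z$ with $\norm{T(z)-z}\le\beta$.

Compute a rational $v$ with $\norm{v-V(z)}\le\beta$, and output $p=\Pi_P(z-v)\in P$. Then $\norm{p-z}\le2\beta$, and hence $\norm{V(p)-v}\le(2L+1)\beta$. For all $u\in P$, \eqref{eq:proj} gives
\[
  \ip{V(p)}{u-p}\ \ge\ \ip{z-p}{u-p}-(2L+1)\beta\sqrt d\ \ge\ -(2L+3)\beta\sqrt d\ \ge\ -\eta .
\]
Restricting $u$ to deviations of one player shows that $p$ is an $\eta$-first-order equilibrium. Brouwer's theorem and Theorem~\ref{thm:brouwer}(1) finish the proof.
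\end{proof}

\section{Hardness of Local Min-Max Equilibria}\label{sec:hard}

For a vector field $F:[0,1]^n\to\R^n$ and $\Delta\in(0,1]$, define
\begin{gather*}
  \gap_F(x)=\max_{q\in[0,1]^n}\ip{F(x)}{q-x},\qquad H(x,y)=\ip{F(x)}{y-x},\\
  P_\Delta=\{(x,y)\in[0,1]^{2n}:\ |x_i-y_i|\le\Delta\text{ for all }i\}.
\end{gather*}

\begin{lemma}[Two Deviations]\label{lem:two}
If $\delta\ge2\Delta\sqrt n$, then every $(\eps,\delta)$-local min-max equilibrium $(x,y)$ of $H$ on $P_\Delta$ has $\gap_F(x)<2\eps/\Delta$.
\end{lemma}

\begin{proof}
Let $q$ attain $\gap_F(x)$ and put $y'=x+\Delta(q-x)$. Both $(x,y')$ and $(y,y)$ lie in $P_\Delta$, and both $\norm{y'-y}$ and $\norm{y-x}$ are at most $2\Delta\sqrt n$. So Definition~\ref{def:eq} gives
\[
  \Delta\cdot\gap_F(x)=H(x,y')<H(x,y)+\eps<H(y,y)+2\eps=2\eps.\qedhere
\]
\end{proof}

It remains to normalize. For $\Lambda\ge1$, call $F$ \emph{$\Lambda$-regular} if it is differentiable with Jacobian $J$, if $\norm{F}\le\Lambda$ and $\norm{J}\le\Lambda$ everywhere, and if $J$ is $\Lambda$-Lipschitz.

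\begin{corollary}\label{cor:instance}
Let $F$ be $\Lambda$-regular and $\tau\in(0,1]$. Put
\[
  f=\frac{H}{5\Lambda n},\qquad \Delta=\frac{\tau}{40\Lambda n^3},\qquad \delta=2n\Delta,\qquad \eps=\delta^2,\qquad \alpha=\frac{\eps}{3(2n+1)} .
\]
Then $f$ and $P_\Delta$ form an instance with $d=2n$, $G=L=B=1$ and $\delta=\sqrt{\eps/L}$. Every solution $(x,y)$ of \LR, with radius $\delta$ or larger, has $\gap_F(x)<\tau$. So does every solution of \GDA.
\end{corollary}

\begin{proof}
We have $\nabla H=\big(J(x)^\top(y-x)-F(x),\ F(x)\big)$ and $\norm{y-x}\le\sqrt n$. Hence $|H|$, $\norm{\nabla H}$ and the Lipschitz constant of $\nabla H$ are all at most $\Lambda(\sqrt n+4)\le5\Lambda n$ on $[0,1]^{2n}$. Lemma~\ref{lem:two}, with tolerance $5\Lambda n\eps$, gives $\gap_F(x)<10\Lambda n\eps/\Delta=\tau$. A solution of \GDA\ is an $\eps/3$-first-order equilibrium by Lemma~\ref{lem:notions}(c), and so an $(\eps,\delta)$-local min-max equilibrium by Lemma~\ref{lem:notions}(a).
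\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take a game as in Theorem~\ref{thm:polymatrix}, with $n$ players and actions $0$ and $1$. Let $x_i$ be the probability that player $i$ plays $1$, and let $F_i(x)$ be its expected payoff from action $1$ minus that from action $0$. Then $|F_i|\le3$, and $F$ is affine. Each row and each column of $J$ has at most three nonzero entries, of absolute value at most $2$. So $\norm J\le6$, and $F$ is $6n$-regular.

The regret of player $i$ is $\max_{q_i\in[0,1]}F_i(x)(q_i-x_i)\ge0$, so $\gap_F(x)$ is the sum of the regrets. Corollary~\ref{cor:instance} with $\tau=\tau_0$ is therefore the required reduction. Its objective is quadratic, and $1/\eps$, $1/\delta$, $1/\alpha$ are $O(d^7)$.
\end{proof}

\begin{remark}\label{rem:constant}
The stronger parameters of \cite{BCCF24}, namely constant $\eps,\delta,L$ and $G=O(\sqrt d)$, follow by making the same two deviations in one coordinate. For the field above, $H$ is $18$-smooth and $O(\sqrt n)$-Lipschitz. Take $\delta=2\Delta$ and $\eps=18\delta^2$. Moving $y_i$ to $x_i+\Delta(q_i-x_i)$ and moving $x_i$ to $y_i$ give, respectively,
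\[
  \Delta F_i(x)(q_i-x_i)<F_i(x)(y_i-x_i)+\eps
  \qquad\text{and}\qquad
  F_i(x)(y_i-x_i)<\eps+6\Delta^2 .
\]
Thus every regret is below $150\Delta$, and we may take $\Delta=\tau_0/150$.
\end{remark}

\section{Smoothing by Shifted Grids}\label{sec:smooth}

The field that we need does not have to interpolate the Brouwer map. It only has to point the same way, so its weights need not sum to one.

\begin{lemma}\label{lem:smooth}
Let $(M,\lambda,\gamma)$ be an instance of \Brouwer, and put $h=\gamma/(2(\lambda+1)(n+1))$. There is a $(48n^3/h^2)$-regular field $F$ such that
\[
  \gap_F(x)\le\gamma^2/2\quad\Longrightarrow\quad\norm{M(x)-x}_\infty\le\gamma .
\]
The values $F(x)$ and $J(x)$ can be computed in polynomial time from $n+1$ evaluations of $M$.
\end{lemma}

\begin{proof}
\emph{Construction.} Let $g(x)=M(x)-x\in[-1,1]^n$. For $k\in\{0,\dots,n\}$ let $W_k$ be the set of numbers $jh$ with $j\in\mathbb Z$ and $j\equiv k\pmod{n+1}$. The \emph{walls of grid $k$} are the hyperplanes on which some coordinate lies in $W_k$. Let $v_k(x)\in[0,1]^n$ be obtained by rounding each coordinate of $x$ down to $W_k\cup\{0\}$. Then $\norm{v_k(x)-x}_\infty\le(n+1)h$, and $v_k$ is constant on any segment that meets no wall of grid $k$. With the smooth step $\sigma(s)=3s^2-2s^3$, define
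\[
  \phi_k(t)=\sigma\Big(\min\Big\{1,\frac{2\,\mathrm{dist}(t,W_k)}{h}\Big\}\Big),\qquad
  w_k(x)=\prod_{i=1}^n\phi_k(x_i),\qquad
  F(x)=\sum_{k=0}^n w_k(x)\,g(v_k(x)).
\]

\emph{Regularity.} The function $\phi_k$ takes values in $[0,1]$ and is continuously differentiable. Its derivative is bounded by $3/h$ and is $24/h^2$-Lipschitz. So $\norm{\nabla w_k}\le3\sqrt n/h$, and $\nabla w_k$ is $24n/h^2$-Lipschitz. Since $\phi_k=\phi_k'=0$ on $W_k$, both $w_k$ and $\nabla w_k$ vanish on the walls of grid $k$. As $g$ is bounded, the $k$th term of $F$ is differentiable everywhere, with Jacobian $g(v_k(x))\nabla w_k(x)^\top$.

This Jacobian is $24n^{3/2}/h^2$-Lipschitz. That is clear along a segment that meets no wall. If a segment meets a wall, compare each endpoint with the meeting point, where $\nabla w_k=0$. Summing over $k$ shows that $\norm F$, $\norm J$ and the Lipschitz constant of $J$ are at most $48n^3/h^2$. The formulas also give the claim about computation.

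\emph{Solutions.} A real number is at distance less than $h/2$ from at most one multiple of $h$. So for each coordinate $i$ there is at most one $k$ with $\phi_k(x_i)<1$. There are $n$ coordinates and $n+1$ grids, and hence $w_k(x)=1$ for some $k$.

Suppose that $|g_i(x)|>\gamma$ for some $i$. The map $g$ is $(\lambda+1)$-Lipschitz in $\ell_\infty$, so $|g_i(v_k(x))-g_i(x)|\le\gamma/2$ for all $k$. Thus $g_i(v_k(x))\,g_i(x)>\gamma^2/2$ for all $k$. Let $q$ be $x$ with its $i$th coordinate replaced by $M_i(x)$. Then $\gap_F(x)\ge\ip{F(x)}{q-x}=F_i(x)g_i(x)>\gamma^2/2$.
\end{proof}

\section{Unconditional Black-Box Lower Bounds}\label{sec:query}

\begin{proof}[Proof of Theorems~\ref{thm:query} and~\ref{thm:four}]
Given an instance of \Brouwer, apply Lemma~\ref{lem:smooth} and then Corollary~\ref{cor:instance} with $\tau=\gamma^2/2$. Every solution $(x,y)$ of either min-max problem satisfies $\norm{M(x)-x}_\infty\le\gamma$. The polytope does not depend on $M$, and one query to $f$ and $\nabla f$ costs $n+1$ evaluations of $M$.

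For the constants of Theorem~\ref{thm:brouwer}(2) we have $\Lambda=O(n^5)$, so $1/\eps$, $1/\delta$ and $1/\alpha$ are polynomial in $d=2n$. The number of queries is at least $2^{\Omega(n)}/(n+1)=2^{\Omega(d)}$. This proves Theorem~\ref{thm:query}. For the instances of Theorem~\ref{thm:brouwer}(3) we have $d=4$, all parameters have polynomial bit length, and $f$ and $\nabla f$ are computable in polynomial time. This proves Theorem~\ref{thm:four}.
\end{proof}

\appendix

\section{Hardness with Product Constraints}\label{app:product}

This appendix is not needed for the main theorem. It shows that the same two devices, copying the opponent and shifting a grid, also work without the band. Part 1 below is the theorem of \cite{BC26}, and part 2 sharpens the exponent of \cite{BCCH26a}.

\begin{theorem}\label{thm:product}
For $P=[0,1]^d$ and $G=L=B=1$, both \LR\ and \GDA
\begin{enumerate}
\item are $\PPAD$-hard with $1/\eps,1/\delta,1/\alpha\le\poly(d)$;
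\item need $2^{\Omega(\sqrt d)}$ queries with $1/\eps,1/\delta,1/\alpha\le\poly(d)$;
\item are $\PPAD$-hard for $d=18$, with parameters in binary.
\end{enumerate}
\end{theorem}

Let $F$ be $\Lambda$-regular and $\tau\in(0,1]$. Set
\[
  K=\frac{5\Lambda n}{\tau},\qquad R=3K\Lambda n,\qquad \rho=\Big(\frac{\tau}{2R}\Big)^2,\qquad N=\frac{4nR}{\rho},\qquad \eta=\frac{\rho^2}{1024R}.
\]
For $t\in[-1,1]$ and $a\in[-\Lambda,\Lambda]$ define the \emph{block}
\[
  \Phi(t,a,x,y)=(1-t^2)^2\big(H(x,y)-Kat\,\norm{y-x}^2\big),
\]
and extend it to all real $t$ with period $2$. The minimizer controls $c\in[0,1]^n$ and points $x^{jk}\in[0,1]^n$, for $1\le j\le n$ and $k\in\{0,1\}$. The maximizer controls points $y^{jk}\in[0,1]^n$. The objective is
\[
  f=\sum_{j=1}^n\sum_{k=0}^1\Phi\big(Nc_j+k,\ F_j(c),\ x^{jk},\ y^{jk}\big).
\]
The idea is that, unless one of them already holds a solution, the two blocks with index $j$ push $c_j$ in the direction of $F_j(c)$.

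\begin{lemma}\label{lem:product}
At an $\eta$-first-order equilibrium of $f$ on the cube, one of the points $c$, $x^{jk}$ has gap at most $\tau$.
\end{lemma}

\begin{proof}
Suppose that all of these gaps exceed $\tau$. Choose $j$ and $q_j\in[0,1]$ with $F_j(c)(q_j-c_j)>\tau/n$, and let $a=F_j(c)$. Then $K|a|\ge5\Lambda$. Consider either block with index $j$, reduce its phase $t$ to $[-1,1]$, and write
\[
  s=1-t^2,\qquad b=-Kat,\qquad u=y-x,\qquad r=\norm u^2,\qquad E=H(x,y)+2br .
\]
Note that $|b|\le K\Lambda$, $r\le n$ and $|E|\le R$. Differentiating gives
\[
  \nabla_y\Phi=s^2\big(F(x)+2bu\big),\qquad
  \nabla_x\Phi=s^2J(x)^\top u-\nabla_y\Phi,\qquad
  \partial_t\Phi=-s\big(Ka(1+3t^2)r+4tE\big).
\]

\emph{Neither block pushes the wrong way by much.} The deviation from $y$ to $x$ gives $-s^2E\le\eta$. The deviation from $x$ to $y$ gives $s^2E\le s^2\Lambda r+\eta$. So $e=\max\{0,|E|-\Lambda r\}$ satisfies $s^2e\le\eta$ and $e\le R$, whence $se\le\sqrt{R\eta}=\rho/32$. Therefore
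\begin{equation}\label{eq:push}
  -\sgn(a)\,\partial_t\Phi\ \ge\ 5\Lambda sr-4s(\Lambda r+e)\ \ge\ sr-\rho/8 .
\end{equation}

\emph{One block pushes the right way.} The two phases differ by $1$ modulo $2$, so one block has $|t|\le1/2$ and $s\ge3/4$. In that block, the deviation from $y$ to any $q\in[0,1]^n$ gives $\ip{F(x)+2bu}{q-y}\le2\eta$. Hence
\[
  \tau<\gap_F(x)\le2\eta+2|b|\sqrt{nr}+\Lambda\sqrt r\le\tau/2+R\sqrt r ,
\]
and so $r>\rho$. The right-hand sides of \eqref{eq:push} for the two blocks thus sum to at least $\rho/2$.

\emph{The minimizer can improve.} The variable $c_j$ enters $f$ through the phases of these two blocks, with a factor $N$. It also enters the second argument of all $2n$ blocks, and each of them contributes at most $K\Lambda n$ to $|\partial_{c_j}f|$ in that way. So
\[
  -\sgn(a)\,\partial_{c_j}f\ \ge\ N\rho/2-nR\ =\ nR\ \ge\ |a| .
\]
Since $q_j-c_j$ has the sign of $a$, we get $\partial_{c_j}f\cdot(q_j-c_j)\le-a(q_j-c_j)<-\tau/n<-\eta$. This is a contradiction.
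\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The functions $(1-t^2)^2$ and $t(1-t^2)^2$ vanish at $\pm1$ together with their derivatives, so their periodic extensions have Lipschitz derivatives. By the product and chain rules, $|f|$, $\norm{\nabla f}$ and the Lipschitz constant of $\nabla f$ are bounded by a fixed polynomial $S\ge1$ in $n$, $\Lambda$ and $1/\tau$. We use the objective $\tilde f=f/S$, in dimension $d=n+4n^2$, with
\[
  \delta=\frac{\eta}{2dS},\qquad\eps=\delta^2,\qquad\alpha=\frac{\eta}{(d+1)S}.
\]
A solution of \GDA\ is an $\eta$-first-order equilibrium of $f$ by Lemma~\ref{lem:notions}(c). So is a solution of \LR. Indeed, if a deviation had directional derivative better than $\eta/S=2d\delta$ for $\tilde f$, then a $\delta/d$ fraction of it would have length at most $\delta$ and would gain more than $2\delta^2-\delta^2/2>\eps$.

Evaluating $f$ and $\nabla f$, or selecting the point given by Lemma~\ref{lem:product}, takes $2n+1$ evaluations of $F$ and $J$. Part 1 follows from the polymatrix field of Section~\ref{sec:hard}. Parts 2 and 3 follow from Lemma~\ref{lem:smooth} and Theorem~\ref{thm:brouwer}, where $n=2$ gives $d=18$.
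\end{proof}

\end{document}
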